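# Collective additive tree spanners by detours: a short proof of the Dragan–Abu-Ata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragan and Abu-Ata proved that if an $n$-vertex graph has a tree-decomposition whose bags are each covered by $k$ balls of radius $\rho$, then $k(1+\log_2 n)$ spanning trees collectively preserve its distances up to an additive $2\rho(1+\log_2 n)$. They deduced corresponding results for graphs with a multiplicative spanner of bounded tree-width. We give a short, self-contained proof of these results, with slightly better bounds and a faster algorithm. The construction grows a single vertex set in the original graph, and the distance bound is one induction on walks.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected unweighted graph with $n\ge2$ vertices and $m$ edges. The numbers $k\ge1$ and $\rho\ge0$ are integers. We identify components with their vertex sets and write
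$$B_r(A)=\{v\in V: d_G(v,A)\le r\},\qquad B_r(\emptyset)=\emptyset .$$

A family of spanning trees of $G$ has *surplus* $c$ if, for all $x,y\in V$, some tree $T$ in the family satisfies $d_T(x,y)\le d_G(x,y)+c$. Such a family is also called a system of collective additive tree $c$-spanners. For $t\ge1$, a *$t$-spanner* is a spanning subgraph $H$ with $d_H\le t\,d_G$.

A *tree-decomposition* of a graph assigns a vertex set $X_s$, called a *bag*, to each node $s$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. It follows that the nodes whose bags meet any given connected vertex set also form a subtree. The tree-width is at most $k-1$ if the bags can be chosen of size at most $k$. The *$k$-tree-breadth* $\mathrm{tb}_k(G)$ is at most $\rho$ if they can be chosen so that each lies in $B_\rho(R)$ for some $R\subseteq V$ with $|R|\le k$.

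### Previous results

Dragan, Yan and Lomonosov [7] obtained $\log_2 n$ trees with surplus $2\rho$ when every induced subgraph has a balanced separator that is a ball of radius at most $\rho$ in that subgraph. For tree-width at most $k-1$, there are $k\log_2 n$ trees with surplus $0$ [6, 8].

These recursions do not apply directly to tree-breadth, which can increase when vertices are deleted. Building on Dragan and Köhler [5], Dragan and Abu-Ata [4] overcame this and proved the following bounds.

| Hypothesis | Number of trees | Surplus |
|---|---|---|
| $\mathrm{tb}_1(G)\le\rho$ | $\log_2 n$ | $2\rho\log_2 n$ |
| $\mathrm{tb}_k(G)\le\rho$ | $k(1+\log_2 n)$ | $2\rho(1+\log_2 n)$ |
| a $t$-spanner that is a tree | $\log_2 n$ | $2\lceil t/2\rceil\log_2 n$ |
| a $t$-spanner of tree-width $\le k-1$ | $k(1+\log_2 n)$ | $2\lceil t/2\rceil(1+\log_2 n)$ |

Their algorithms are given neither the decomposition nor the spanner. They take time $O(nm\log^2 n)$ for $k=1$ and $O((kn)^{k+2}\log^{k+1}n)$ in general.

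For $k=1$, Bendele and Rautenbach [2] later constructed a single tree with surplus $24\,\mathrm{tb}_1(G)\,(2\log_2(n+1)-1)$ in time $O(m\log n)$. Their result has a larger constant and does not cover $k\ge2$. We neither use nor reprove it. For general $k$, I know of no earlier proof other than that of [4].

### The result

**Theorem.** *Let $L=\lfloor\log_2 n\rfloor$, and suppose that one of the following holds:*

- *(a) $\mathrm{tb}_k(G)\le\rho$;*
- *(b) $G$ has a $t$-spanner of tree-width at most $k-1$, and $\rho=\lfloor t/2\rfloor$;*
- *(c) $G$ has a $t$-spanner that is a tree, $k=1$, and $\rho=\lfloor t/2\rfloor$.*

*Then $G$ has a family of at most $kL$ spanning trees with surplus $2\rho L$. Given only $G$ and $k$, such a family can be found in time $O(n^k m\log n)$.*

This contains all four rows of the table, with their running times. The union of the trees has at most $kL(n-1)$ edges, which also gives the sparse additive spanner theorems of [4, Sections 3–5].

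**What is new.** The numerical gains are small, and the contribution is the proof. The difficulty in the theorem is that a ball which splits a remaining component may have its centre outside that component.

In [4] this is handled by contracting deleted balls to "meta vertices". One must then show that $k$-tree-breadth survives contraction, partition overlapping balls into connected pieces, build a hierarchy of minors, and unfold the meta vertices along ancestor paths to recover paths of $G$.

We replace these steps with one rule: *in each round, also delete everything within distance $\rho$ of what has already been deleted.* This removes every vertex that an outside centre could cover, so outside centres can be ignored.

**Ideas taken from earlier work.** Halving components and merging their breadth-first search (BFS) trees level by level is the scheme of [7, 8]. The loss of $2\rho$ per level also occurs in the unfolding argument of [4]. The growing set resembles graph burning [3]. The balanced-bag argument is classical [9], and we include its proof. No result from the references is assumed.

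## 2. Proof of the theorem

Say that $Z$ *halves* $C$ in a graph $H$ if every component of $H-Z$ contains at most $|C|/2$ vertices of $C$. Every superset of $Z$ then also halves $C$. We use the hypotheses only to obtain the following property.

> $(\ast)$ For every nonempty $C\subseteq V$ there is $R\subseteq V$ with $|R|\le k$ such that $B_\rho(R)$ halves $C$ in $G$.

### Step 1. Each hypothesis implies $(\ast)$

In any tree-decomposition of a graph $H$ on $V$, some bag halves $C$. To see this, root the tree and let $V_s$ be the union of the bags at $s$ and its descendants. Choose a deepest node $s$ with $|V_s\cap C|>|C|/2$. If $K$ is a component of $H-X_s$, the nodes whose bags meet $K$ form a subtree avoiding $s$. So either $K\subseteq V_{s'}$ for a child $s'$ of $s$, or $K\cap V_s=\emptyset$. In both cases $|K\cap C|\le|C|/2$.

If $H$ is a tree, the same argument on $H$ itself, with $X_s=\{s\}$, shows that a single vertex halves $C$.

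In case (a), take $H=G$ and cover the halving bag by at most $k$ balls of radius $\rho$.

In cases (b) and (c), take $H$ to be the spanner. We get a set $R$ of at most $k$ vertices that halves $C$ in $H$. Let $uv$ be an edge of $G-B_\rho(R)$. Then $d_H(u,v)\le t$, whereas every $u$–$v$ path through $R$ has length at least $2(\rho+1)>t$. Hence $u$ and $v$ lie in the same component of $H-R$. Every component of $G-B_\rho(R)$ therefore lies in a component of $H-R$, which proves $(\ast)$.

### Step 2. The construction

Set $S_0=\emptyset$. In round $i=1,\dots,L$, do the following.

1. **Choose roots.** In each component $C$ of $G-S_{i-1}$, choose a set $R_C\subseteq C$ of at most $k$ *roots*, possibly none, such that
$$\text{every component of } G[C]-B_\rho(S_{i-1}\cup R_C)\text{ has at most }|C|/2\text{ vertices.}\tag{1}$$

2. **Build trees.** For each $j=1,\dots,k$, take a BFS tree of $G[C]$ from the $j$-th root of $C$, for every $C$ that has a $j$-th root. These trees are vertex-disjoint. Extend their union to a spanning tree $T_{i,j}$ of $G$.

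3. **Grow.** Put $S_i=B_\rho\big(S_{i-1}\cup\bigcup_C R_C\big)$.

The roots exist. Take $R$ from $(\ast)$ and put $R_C=R\cap C$. Every path from $C$ to a vertex outside $C$ meets $S_{i-1}$, so
$$C\cap B_\rho(R)\subseteq B_\rho(S_{i-1}\cup R_C).$$
Since $B_\rho(R)$ halves $C$, this gives (1).

By (1) and induction, every component of $G-S_i$ has at most $n/2^i$ vertices. Since $n/2^L<2$, the set $S_L$ meets every edge of $G$.

### Step 3. The distance bound

**Claim.** *If an $x$–$y$ walk $W$ of length $\ell$ meets $S_i$, then some tree $T$ built in the first $i$ rounds satisfies $d_T(x,y)\le \ell+2\rho i$.*

*Proof.* We use induction on $i$. The case $i=0$ is vacuous, so let $i\ge1$. By the definition of $S_i$, we can insert into $W$ an out-and-back detour of length at most $2\rho$ that visits $S_{i-1}$ or a root of round $i$. Call the resulting $x$–$y$ walk $W'$.

If $W'$ meets $S_{i-1}$, apply the induction hypothesis to $W'$.

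Otherwise $W'$ lies in one component $C$ of $G-S_{i-1}$ and visits a root $z$ of $C$, say the $j$-th. Then
$$d_{T_{i,j}}(x,y)\le d_{G[C]}(x,z)+d_{G[C]}(z,y)\le \operatorname{length}(W')\le \ell+2\rho.\qquad\square$$

For $x\ne y$, a shortest $x$–$y$ path contains an edge, so it meets $S_L$. By the Claim, the $kL$ trees $T_{i,j}$ have surplus $2\rho L$. This proves the existence statement.

### Step 4. The running time

The algorithm need not know $\rho$. In round $i$, replace $\rho$, both in (1) and in the definition of $S_i$, by the least integer $r\ge0$ for which every component has suitable roots. The proof that roots exist applies to any set $S_{i-1}$, so $r\le\rho$. Components are still halved, and detours still have length at most $2\rho$.

Feasibility is monotone in $r$, and $r=n$ is feasible. Binary search therefore finds $r$ with $O(\log n)$ tests.

To test $r$, compute $B_r(S_{i-1})$ once. In each component $C$, try all sets $A\subseteq C$ with $|A|\le k$. There are at most $2|C|^k$ of them. A path leaving $C$ meets $S_{i-1}$, so
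$$C\cap B_r(S_{i-1}\cup A)=\big(C\cap B_r(S_{i-1})\big)\cup\{v\in C:d_{G[C]}(v,A)\le r\}.$$
Thus each $A$ can be checked in time linear in the size of $G[C]$.

The components are disjoint and have at most $n/2^{i-1}$ vertices each. One test in round $i$ therefore costs $O((n/2^{i-1})^k m)$. Summing over all tests and rounds gives $O(n^k m\log n)$. Building the $kL$ spanning trees takes $O(m)$ time each, which is within this bound. The theorem is proved. $\blacksquare$

## 3. Complements

Nothing in this section is needed for the theorem.

**A weaker hypothesis.** Steps 2–4 use only $(\ast)$, so the theorem holds for every graph with that property. In particular, it holds when the *distance-$\rho$ balanced separator number* of [1] is at most $k$. That condition is $(\ast)$ with arbitrary nonnegative vertex weights in place of the indicator function of $C$.

**Edge lengths.** Under (a) or $(\ast)$, the existence proof applies unchanged to graphs with positive edge lengths and real $\rho\ge0$. One uses shortest-path trees in place of BFS trees.

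**The structural lemma of [4].** Dragan and Abu-Ata pass from spanners to tree-breadth by showing that a $t$-spanner $H$ of tree-width at most $k-1$ forces $\mathrm{tb}_k(G)\le\lceil t/2\rceil$. Step 1 bypasses this lemma. For completeness, here is a proof of it with the smaller radius $\rho=\lfloor t/2\rfloor$.

Take a tree-decomposition of $H$ with bags $X_s$ of size at most $k$, and put
$$X'_s=\{v:d_H(v,X_s)\le\rho\}\subseteq B_\rho(X_s).$$
We have $v\in X'_s$ exactly when $X_s$ meets the radius-$\rho$ ball of $H$ around $v$. That ball is connected in $H$, so these nodes $s$ form a nonempty subtree.

If $uv\in E$, then $d_H(u,v)\le2\rho+1$. So $H$ has an edge $ab$ with $d_H(u,a)\le\rho$ and $d_H(b,v)\le\rho$. For a bag $X_s$ containing $a$ and $b$, we get $u,v\in X'_s$. Hence the sets $X'_s$ form a tree-decomposition of $G$, and $\mathrm{tb}_k(G)\le\lfloor t/2\rfloor$.
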